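\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tE}{{\widetilde{\mathcal E}}}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\essint}{ess\,int}

\numberwithin{equation}{section}

\title[The boundary Gauss--Lucas theorem]
{An elementary proof of the boundary\\ Gauss--Lucas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov's boundary Gauss--Lucas theorem locates singularities of the inner factor of $f'$ when $f$ is a
locally inner self-map of the disk. Its original proof combines a reverse Schwarz--Pick inequality with a
reflection theorem of Kraus, Roth and Ruscheweyh. We prove the full theorem without either of these, using
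canonical factorization and the lemmas of Schwarz and Fatou. The same argument removes the thickness and
tangency hypotheses from a companion result on Blaschke products multiplied by smooth functions.
\end{abstract}

\maketitle

\section{Introduction and results}

This note deals with bounded holomorphic functions on the unit disk $\D$, and with the trace that the inner
factor of such a function leaves on its derivative. The model is the Gauss--Lucas theorem, which confines the
critical points of a polynomial to the convex hull of its zeros. Walsh \cite{W} found the counterpart for
finite Blaschke products. An infinite Blaschke product may have no critical points at all, but Dyakonov
\cite{D} showed that a boundary version of the principle survives if the critical points are replaced by the
whole inner factor of the derivative. Our aim is to give a short and elementary proof of his theorem.

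We first fix the notation. Let $m$ be normalized Lebesgue measure on $\T=\partial\D$. For $a\in\D$, put
$$b_a(z):=\frac{z-a}{1-\bar az},\qquad P_a(\xi):=\frac{1-|a|^2}{|\xi-a|^2},\qquad d\om_a:=P_a\,dm.$$
The background we need is in \cite[Chapter II]{G}. The Smirnov class $\cN^+$ is an algebra containing
$H^\infty$ and all outer functions. A nonzero $g\in\cN^+$ has nontangential limits almost everywhere,
satisfies $\log|g|\in L^1(m)$, and factors into a Blaschke product, a singular inner function and an outer
function, uniquely up to unimodular constants. Writing $\inn(g)$ for the product of the first two factors,
we have
\begin{equation}\label{eq:fact}
|g(a)|=|\inn(g)(a)|\,\exp\int_\T\log|g|\,d\om_a,\qquad a\in\D.
\end{equation}

The \emph{boundary spectrum} $\si(I)$ of an inner function $I$ is the set of points of $\T$ across which $I$
does not extend analytically. It consists of the cluster points of the zeros of $I$ and the support of its
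singular measure. Near any other point of $\T$, the function $\log|I|$ is smooth and vanishes on $\T$. Hence
\begin{equation}\label{eq:reg}
\ze\in\T\setminus\si(I)\quad\Longrightarrow\quad-\log|I(z)|=O(1-|z|)\ \text{ as }z\to\ze,\ z\in\D.
\end{equation}

A function $g$ in the unit ball of $H^\infty$ has an \emph{angular derivative} at $\xi\in\T$ if $g$ and $g'$
have finite nontangential limits there and $|g(\xi)|=1$. A Blaschke sequence $\{z_n\}$, with Blaschke product
$b$, is \emph{thick} if
\begin{equation}\label{eq:thick}
\liminf_{n\to\infty}\,(1-|z_n|^2)\,|b'(z_n)|<1,
\end{equation}
and \emph{thin} otherwise. In a sequence of zeros of a function, no point is listed more often than its
multiplicity.

Now let $f=BSF$ be the canonical factorization of a nonconstant $f\in H^\infty$ with $f'\in\cN^+$; here $B$
is a Blaschke product, $S$ is singular and $F$ is outer. Given a measurable set $\E\subset\T$, write
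$\tE:=\T\setminus\E$, and let $\essint\E$ be the union of the open arcs $\Gamma$ with
$m(\Gamma\setminus\E)=0$. Following \cite{D}, we put
$$\si^{\rm i}_\E(B):=\si(B)\cap\essint\E,$$
and we let $\si^{\rm b}_{\E,f}(B)$ consist of those points of $\T\setminus\essint\E$ which are limits of
thick sequences $\{z_n\}$ of zeros of $B$ such that
\begin{equation}\label{eq:tang}
\om_{z_n}(\tE)\log\frac1{1-|z_n|}\to0\qquad\text{and}\qquad\int_\tE\log|f'|\,d\om_{z_n}\to0.
\end{equation}
The main result of \cite{D}, Theorem 1.1 there, reads as follows.

\begin{thm}[Dyakonov]\label{thm:main}
Let $f=BSF$ be nonconstant, with $\|f\|_\infty=1$ and $B',S',F'\in\cN^+$. Assume that $f$ has an angular
derivative at almost every point of a measurable set $\E\subset\T$. Then $f'\in\cN^+$, and $J:=\inn(f')$
satisfies
$$\si_\E(f):=\si(S)\cup\si^{\rm i}_\E(B)\cup\si^{\rm b}_{\E,f}(B)\subset\si(J).$$
In particular, $J$ is nonconstant whenever $\si_\E(f)\ne\emptyset$.
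\end{thm}

The proof in \cite{D} has three ingredients. The first is a reverse Schwarz--Pick inequality (see also
\cite{DR}), which comes from Julia's lemma, an auxiliary outer function and a convexity estimate on $\tE$.
The second is a theorem of Kraus, Roth and Ruscheweyh \cite{KRR} from the theory of conformal metrics: a
self-map $f$ of $\D$ extends analytically across an open arc if $(1-|z|^2)|f'(z)|/(1-|f(z)|^2)$ tends to $1$
at every point of the arc. This is the deep step, and it accounts for $\si^{\rm i}_\E(B)$. The third is
Ahern and Clark's result \cite[Corollary 4]{AC} that $S'\in\cN^+$ implies $S'/S\in\cN^+$. The route through
\cite{KRR} is also the one indicated in \cite{DI} for inner $f$. In that case, the correspondence
$f\mapsto\inn(f')$ was later studied in depth by Ivrii \cite{I}, again by means of conformal metrics.

We dispense with the first two ingredients and prove the third in a few lines. The idea is to evaluate $J$
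only at the zeros $a$ of $f$. For such $a$, Schwarz's lemma gives $|f'|\ge P_a$ almost everywhere on $\E$.
As $a$ approaches the circle, this inequality becomes very wasteful, since $P_a\to0$ almost everywhere while
$|f'|$ stays fixed. We keep the surplus, and Fatou's lemma shows that it is too large to be compatible with
\eqref{eq:reg}. This works for thin and thick sequences alike, and it takes the place of \cite{KRR}.

That use of Fatou's lemma (Step 2 below) is the part of the proof which appears to be new. The inequality
$|f'|\ge P_a$ is a classical special case of Julia's lemma, and the idea of integrating its logarithm to
estimate the outer factor of $f'$ is taken from \cite{DR,D}. Step 3 is a shortened form of the corresponding
argument in \cite{D}. Step 4 follows the radial domination method of \cite{AC}; see also
\cite[Section 3]{I}.

The new argument also gives a further result. Let $\mathcal A$ denote the disk algebra.

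\begin{thm}\label{thm:smooth}
Let $f=BF$, where $B$ is a Blaschke product with $B'\in\cN^+$, and $F\not\equiv0$ is holomorphic on $\D$ with
$F'\in\mathcal A$. If $\ze\in\si(B)$ and $|F(\ze)|=\|F\|_\infty$, then $\ze\in\si(\inn(f'))$.
\end{thm}

This contains \cite[Theorem 1.4]{D}. There it is assumed in addition that $F$ is outer, that
$|F|=\|F\|_\infty$ on an arc ending at $\ze$, and that the zeros $z_n$ of $B$ form a thick sequence which
tends to $\ze$ from the side of that arc and satisfies $\sum_nP_{z_n}(\ze)<\infty$.

The two theorems are proved in Sections 2 and 3. Section 4 shows that the condition
$|F(\ze)|=\|F\|_\infty$ cannot be omitted from Theorem \ref{thm:smooth}.

\section{Proof of Theorem \ref{thm:main}}

The product rule shows that $f'\in\cN^+$. We shall use the following remark: if $g$ has an angular derivative
at $\xi$, then the mean value theorem, applied to $r\mapsto\log|g(r\xi)|$, gives
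\begin{equation}\label{eq:rad}
\lim_{r\to1^-}\frac{-\log|g(r\xi)|}{1-r}=\re\frac{\xi g'(\xi)}{g(\xi)}\le|g'(\xi)|.
\end{equation}
For $g=b_a$, the limit equals $P_a(\xi)$.

\medskip\noindent\emph{Step 1: the value of $|J|$ at a zero of $f$.}
Let $f(a)=0$. By Schwarz's lemma, $|f|\le|b_a|$ on $\D$. Comparing the two functions at $a$, and on the
circle by means of \eqref{eq:rad}, we get
\begin{equation}\label{eq:schwarz}
(1-|a|^2)|f'(a)|\le1\qquad\text{and}\qquad|f'|\ge P_a\ \text{ a.e. on }\E.
\end{equation}
The function $b_a'(z)=(1-|a|^2)/(1-\bar az)^2$ is outer and has modulus $P_a$ on $\T$. So \eqref{eq:fact},
applied to $f'/b_a'$, reads
\begin{equation}\label{eq:key}
(1-|a|^2)|f'(a)|=|J(a)|\,\exp\int_\T\log\frac{|f'|}{P_a}\,d\om_a.
\end{equation}

\medskip\noindent\emph{Step 2: $\si^{\rm i}_\E(B)\subset\si(J)$.}
Given $\ze\in\si^{\rm i}_\E(B)$, take zeros $z_n\to\ze$ of $f$ and an open arc $\Gamma\ni\ze$ with
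$m(\Gamma\setminus\E)=0$. By \eqref{eq:key} and the first inequality in \eqref{eq:schwarz},
\begin{equation}\label{eq:fatou}
\frac{-\log|J(z_n)|}{1-|z_n|^2}\ge\int_\T\frac1{|\xi-z_n|^2}\,\log\frac{|f'(\xi)|}{P_{z_n}(\xi)}\,dm(\xi),
\end{equation}
where the left side may be $+\infty$. The integrands tend to $+\infty$ almost everywhere, because
$P_{z_n}(\xi)\to0$ for $\xi\ne\ze$ and $|f'|>0$ almost everywhere.

They also have a common integrable minorant for large $n$. Almost everywhere on $\Gamma$ they are
nonnegative, by \eqref{eq:schwarz}. Off $\Gamma$ we eventually have $|\xi-z_n|\ge d$ for a fixed $d>0$, and
also $P_{z_n}\le1$, so there they are at least $-d^{-2}\bigl|\log|f'|\bigr|$.

By Fatou's lemma, the right side of \eqref{eq:fatou} tends to $+\infty$. In view of \eqref{eq:reg}, this
forces $\ze\in\si(J)$.

\medskip\noindent\emph{Step 3: $\si^{\rm b}_{\E,f}(B)\subset\si(J)$.}
Let $z_n\to\ze$ be a thick sequence of zeros of $B$ satisfying \eqref{eq:tang}, and let $b$ be its Blaschke
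product. Since $|f|\le|b|$, we have $|f'(z_n)|\le|b'(z_n)|$. Using \eqref{eq:schwarz} on $\E$ and the bound
$P_a\le2/(1-|a|)$ on $\tE$, we find that
$$\int_\T\log\frac{|f'|}{P_{z_n}}\,d\om_{z_n}\ge\int_\tE\log|f'|\,d\om_{z_n}
-\om_{z_n}(\tE)\log\frac2{1-|z_n|}.$$
The right side tends to $0$ by \eqref{eq:tang}. Thus \eqref{eq:key} and \eqref{eq:thick} yield
$$\liminf_{n\to\infty}|J(z_n)|\le\liminf_{n\to\infty}\,(1-|z_n|^2)|b'(z_n)|<1,$$
and $\ze\in\si(J)$ by \eqref{eq:reg}.

\medskip\noindent\emph{Step 4: $\si(S)\subset\si(J)$.}
We may assume that $S$ is nonconstant. If $\mu$ is its singular measure, then
$$-\log|S(z)|=\int_\T P_z\,d\mu,\qquad
h(z):=\frac{S'(z)}{S(z)}=-\int_\T\frac{2\eta\,d\mu(\eta)}{(\eta-z)^2}.$$
Since $S'\in\cN^+$, the function $S$ has an angular derivative at almost every $\xi\in\T$. For such $\xi$ and
$0<r<1$, we use in turn the inequality $|\eta-\xi|\le2|\eta-r\xi|$, Fatou's lemma and \eqref{eq:rad} to get
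$$\frac{|h(r\xi)|}4\le\int_\T\frac{2\,d\mu(\eta)}{|\eta-\xi|^2}
\le\lim_{t\to1^-}\frac{-\log|S(t\xi)|}{1-t}\le|S'(\xi)|.$$
By subharmonicity, $\log|h(rz)|\le\int_\T\log(4|S'|)\,d\om_z$ for $z\in\D$. Letting $r\to1$, we see that $h$
is a bounded function times the outer factor of $S'$, so $h\in\cN^+$. Consequently,
$$f'/S=B'F+BF'+BFh\in\cN^+.$$
Thus $S$ divides $J$, and $\si(S)\subset\si(J)$. The theorem is proved. \qed

\section{Proof of Theorem \ref{thm:smooth}}

We may assume that $\|F\|_\infty=1$. The function $f'=B'F+BF'$ is a nonzero element of $\cN^+$, so the
identity \eqref{eq:key} holds with $J=\inn(f')$.

Since $F$ has an angular derivative at $\ze$, formula \eqref{eq:rad} shows that
$\re\bigl(\ze F'(\ze)/F(\ze)\bigr)\ge0$. Fix a zero $c$ of $B$. By continuity, there is an open arc
$\Gamma\ni\ze$ on which $F\ne0$ and
$$P_c(\xi)+\re\frac{\xi F'(\xi)}{F(\xi)}>0.$$
Let $a\ne c$ be another zero of $B$. Then $|B|\le|b_ab_c|$, so \eqref{eq:rad} gives
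$\re(\xi B'/B)\ge P_a+P_c$ almost everywhere on $\T$. The function $w:=|f'/F|$ on $\T$ therefore satisfies
\begin{equation}\label{eq:w}
w=\left|\frac{f'}f\right|\ge\re\frac{\xi B'}B+\re\frac{\xi F'}F\ge P_a\qquad\text{a.e. on }\Gamma.
\end{equation}
Moreover, by Schwarz's lemma and \eqref{eq:fact},
$$(1-|a|^2)|f'(a)|=(1-|a|^2)|B'(a)|\,|F(a)|\le\exp\int_\T\log|F|\,d\om_a.$$
Inserting this into \eqref{eq:key}, we obtain
$$-\log|J(a)|\ge\int_\T\log\frac w{P_a}\,d\om_a.$$
Thus \eqref{eq:fatou} holds, with $w$ in place of $|f'|$, along a sequence of zeros $z_n\to\ze$ of $B$. Since
$\log w\in L^1(m)$ and \eqref{eq:w} holds, the rest of Step 2 applies unchanged and gives $\ze\in\si(J)$. \qed

\section{An example}

Using principal branches, put
$$f(z):=(1-z)^2\left((1-z)^i-e^{-3/2}\right).$$
Then
$$f'(z)=-(1-z)\left((2+i)(1-z)^i-2e^{-3/2}\right).$$
We have $e^{-\pi/2}<|(1-z)^i|<e^{\pi/2}$ on $\D$, and $\sqrt5\,e^{-\pi/2}>2e^{-3/2}$. Hence the last factor is
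invertible in $H^\infty$, and $f'$ is outer.

The zeros of $f$ in $\D$ are $z_n=1-t_ne^{3i/2}$, where $t_n=e^{-2\pi n}$ and $n\ge1$. Let $B$ be their
Blaschke product, so that $\si(B)=\{1\}$, and put $F:=f/B$. Since $1-|z_n|$ is comparable to $t_n$, we have
$|1-z|+t_n\le C|1-\bar z_nz|$ on $\D$, and therefore
$$|B'(z)|\le\sum_n\frac{1-|z_n|^2}{|1-\bar z_nz|^2}\le C'\sum_n\frac{t_n}{(|1-z|+t_n)^2}
\le\frac{C''}{|1-z|}.$$
In particular, $B'\in\cN^+$.

If a holomorphic function becomes bounded on multiplication by $B$, then it is itself bounded. This shows
first that $F/(1-z)^2$ is bounded and then, since $BF'=f'-B'F$, that $F'/(1-z)$ is bounded. As $F$ is
analytic across $\T\setminus\{1\}$, we conclude that $F'\in\mathcal A$.

All the hypotheses of Theorem \ref{thm:smooth} thus hold at $\ze=1$, except that $|F(1)|\ne\|F\|_\infty$, and
yet $\si(\inn(f'))=\emptyset$.

\end{document}
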